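# A short proof of Entin's lower bounds on the least common multiple of a polynomial sequence and its radical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f\in\mathbb Z[x]$ be irreducible of degree $d\ge3$, let $L_f(N)=\operatorname{lcm}(f(1),\dots,f(N))$, and let $\ell_f(N)$ be its radical. Entin improved Sah's bound $\log\ell_f(N)\gtrsim\frac2dN\log N$ for every such $f$, and found stronger bounds on $L_f(N)$ and $\ell_f(N)$ for special polynomials. His bounds on the radical rest on estimates of Hooley and Browning for power-free values, and through them on sieve methods and Salberger's global determinant method.

We prove all four of Entin's theorems, with the same constants, without these inputs. Hooley's estimate is replaced by a gap principle for two solutions. Browning's is replaced by two determinants of bounded size and a bounded chain of moduli.

## 1. Introduction

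One form of the prime number theorem is $\log\operatorname{lcm}(1,\dots,N)\sim N$. For an irreducible polynomial $f\in\mathbb Z[x]$ of degree $d\ge2$, the quantities
$$L_f(N)=\operatorname{lcm}(f(1),\dots,f(N)),\qquad \ell_f(N)=\prod_{p\mid L_f(N)}p$$
grow faster. Cilleruelo [Cil11] proposed the following asymptotic and proved its quadratic case.

**Conjecture 1.1.** $\log L_f(N)\sim(d-1)N\log N$.

**Convention.** From now on $f$ is fixed and irreducible over $\mathbb Q$, with degree $d\ge3$ and leading coefficient $f_d$, and $N$ is sufficiently large. Implied constants may depend on $f$. The letters $p,q$ denote primes, and $A\gtrsim B$ means $A\ge(1-o(1))B$. We put
$$\kappa=\min(d-2,\lfloor 3d/4\rfloor).$$

Maynard and Rudnick [MR21] showed that $\log L_f(N)\gg N\log N$. Sah [Sah20] then obtained $\log L_f(N)\gtrsim N\log N$ and $\log\ell_f(N)\gtrsim\frac2dN\log N$, and Technau [Tec24] improved both bounds for even $f$. Our subject is the following four theorems of Entin [Ent24]. The first applies to every $f$.

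**Theorem 1.** We have
$$\log\ell_f(N)\gtrsim\frac{d-1}{V_d}N\log N,\qquad V_d=\sum_{k=1}^{\kappa}(d-k).$$

The other three assume some structure on the set $S\subset\overline{\mathbb Q}$ of roots of $f$.

**Definition 1.2.** A non-empty subset $T\subset S$ is *potent* if $\sum_{\alpha\in T}a_\alpha\alpha\in\mathbb Z$ for some positive integers $a_\alpha$.

**Theorem 2.** If $S$ is a disjoint union of $r$ potent sets, then

(i) $\displaystyle\log L_f(N)\gtrsim\frac{d-1}{d-r}N\log N$;

(ii) $\displaystyle\log\ell_f(N)\gtrsim\frac{d-1}{V_{d,r}}N\log N$, where $\displaystyle V_{d,r}=\sum_{k=1}^{\kappa}(d-\max(k,r))$.

This applies with $r=\deg g$ when $f=g\circ h$ and $\deg h\ge2$, because the fibre of $h$ over each root of $g$ has rational sum. For such $f$, part (ii) can be sharpened.

**Theorem 3.** If $f=g\circ h$ with $g,h\in\mathbb Z[x]$ of degrees $r,s\ge2$ respectively, then
$$\log\ell_f(N)\gtrsim\frac{d-1}{W_{d,r}}N\log N,\qquad W_{d,r}=\sum_{k=1}^{\kappa}\max(d-kr,\ r-\lfloor kr/d\rfloor).$$

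**Theorem 4.** Suppose that $S$ is a disjoint union of $r$ potent sets and that $\dim\langle S\cup\{1\}\rangle_{\mathbb Q}=d+1-r$. If the Galois group of $f$ has order $e$, then
$$\log\ell_f(N)\gtrsim\frac{d-1}{U_{d,e}}N\log N,\qquad U_{d,e}=\sum_{k=1}^{\kappa}\min(d-k,\ \lceil e/k\rceil-1).$$

The one deep ingredient in these theorems is that $f(n)$ is rarely divisible by $p^{\kappa+1}$ with $p>N$ (Proposition 2.1 below). Entin takes this from Hooley [Hoo67] and Browning [Bro11]. Browning's proof combines work of Heath-Brown [HB06] with Salberger's global determinant method [Sal23]. Later proofs use the approximate determinant method and lattice reduction (Reuss [Reu15], for Hooley's range), or an extension of Salberger's method (Xiao [Xia17], for Browning's range).

Our contribution is a direct proof of this proposition.

- For $d\le8$ we write $n-\alpha$, up to a constant, as $\mu\xi^{d-1}$, where $\alpha$ is a root of $f$. This factorization was used by Nair [Nai76] and Reuss. We observe that $\mu$ nearly determines $n$, so it suffices to count the possible $\mu$. The observation is an elementary relative of Mumford's gap principle [Mum65]. Helfgott [Hel04] applied repulsion between points to this problem in a different way.
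- For $d\ge9$ we use the determinant of Bombieri and Pila [BP89], in Heath-Brown's $p$-adic form [HB02, HB06]. Composite moduli, and the idea of asking whether an auxiliary curve changes with the modulus, are due to Salberger. Our moduli all have the same size, and each differs from the next by the exchange of one prime. As a result only plane curves of bounded degree occur. The closest earlier argument I know is the general affine counting theorem of [Ope26]. It also keeps degrees bounded, using smooth patches and random deletion of primes.

**Remark 1.3.** The deduction of the theorems from Proposition 2.1 follows the ideas of Sah and Entin. We include it in full, in shortened form.

Apart from basic algebraic number theory, Hensel's lemma and the prime number theorem, we use three classical facts.

- **(F1)** If $\rho(m)$ is the number of roots of $f$ modulo $m$, then $\rho(p^k)=O(1)$ and $\sum_{p\le x}\rho(p)\frac{\log p}{p}=\log x+O(1)$ [Nag21].
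- **(F2)** Coprime $G,H\in\mathbb Q[x,y]$ have at most $\deg G\cdot\deg H$ common zeros (Bézout).
- **(F3)** If $G$ divides $H\ne0$ in $\mathbb Z[x,y]$, then $\|G\|\ll_{\deg H}\|H\|$, where $\|\cdot\|$ is the largest absolute value of a coefficient (Gelfond; see [BG06, §1.6]).

Section 2 reduces Theorem 1 to Proposition 2.1, which is proved in Sections 3 and 4. Sections 5–7 treat Theorems 2–4.

## 2. General strategy and proof of Theorem 1

Primes of size $O(N)$ account for only a small part of $\prod_{n\le N}f(n)$. To bound the radical from below, we limit how often a larger prime can occur in this product. Put
$$R_k(p)=\{1\le n\le N:\ p^k\mid f(n)\}.$$
If $p>N$, the elements of $R_1(p)$ are distinct modulo $p$, so $|R_1(p)|\le d$. They also satisfy $|f(n)|\ge p>N$, so
$$n\gg N^{1/d}\qquad(n\in R_1(p),\ p>N).\tag{2.1}$$

We call $p$ *large* if $p>DN$, where $D=D(f)\ge1$ is a sufficiently large constant. Several proofs below end with an inequality $p^k\ll N^k$ whose implied constant does not depend on $D$. We choose $D$ so that all of these inequalities fail for large $p$.

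**Proposition 2.1.** Only $o(N)$ integers $1\le n\le N$ satisfy $p^{\kappa+1}\mid f(n)$ for some $p>N$.

We postpone the proof to Sections 3 and 4.

**Proposition 2.2.** Suppose that $|R_k(p)|\le\delta_k$ for all large $p$ and $1\le k\le\kappa$, where the $\delta_k$ are constants and $\delta_1>0$. Then
$$\log L_f(N)\gtrsim\frac{d-1}{\delta_1}N\log N,\qquad \log\ell_f(N)\gtrsim\frac{d-1}{\delta_1+\dots+\delta_\kappa}N\log N.$$

*Proof.* Unique factorization gives
$$\sum_p\sum_{k\ge1}|R_k(p)|\log p=\sum_{n\le N}\log|f(n)|\sim dN\log N.$$
We have $|R_k(p)|\le\rho(p^k)(N/p^k+1)$, and $R_k(p)$ is empty unless $k\log p\ll\log N$. By (F1), the primes $p\le DN$ contribute at most
$$\sum_{p\le DN}\left(N\rho(p)\frac{\log p}{p}+O\Big(N\frac{\log p}{p^2}+\log N\Big)\right)=N\log N+O(N).$$
Hence
$$\sum_{p>DN}\sum_{k\ge1}|R_k(p)|\log p\gtrsim(d-1)N\log N.\tag{2.2}$$

The set $R_k(p)\subset R_1(p)$ is non-empty only if $p^k\mid L_f(N)$. So the left side of (2.2) is at most $\delta_1\log L_f(N)$, which gives the first bound.

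For the second, the terms with $k\le\kappa$ total at most $(\delta_1+\dots+\delta_\kappa)\log\ell_f(N)$. The terms with $k>\kappa$ total at most the sum of $\log|f(n)|$ over the integers in Proposition 2.1, which is $o(N\log N)$. ∎

The next lemma is due to Sah, in a form due to Entin.

**Lemma 2.3.** Let $g\in\mathbb Z[x]$ have degree $m$, and let $1\le j<m$. There is $M=M(g)\ge1$ with the following property. If integers $x_0,\dots,x_{m-j}\in[M,Y]$ are distinct modulo $p$, and the $g(x_i)$ are all congruent modulo $p^k$, then $p^k\ll_g Y^j$.

*Proof.* Consider the divided difference
$$A=\sum_{i}\frac{g(x_i)-g(x_0)}{\prod_{l\ne i}(x_i-x_l)}.$$
By Lagrange interpolation, $A$ is the coefficient of $x^{m-j}$ in the remainder of $g(x)-g(x_0)$ on division by $\prod_i(x-x_i)$. So $A$ is an integer, and the displayed formula shows that $p^k\mid A$.

By the mean value theorem for divided differences, $A=g^{(m-j)}(t)/(m-j)!$ for some $t\in[M,Y]$. If $M$ exceeds the real zeros of $g',\dots,g^{(m-1)}$, then $0<|A|\ll_g Y^j$. ∎

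**Corollary 2.4.** If $p$ is large and $1\le k<d$, then $|R_k(p)|\le d-k$.

*Proof.* Otherwise (2.1) and Lemma 2.3, with $g=f$, $j=k$ and $Y=N$, give $p^k\ll N^k$. ∎

*Proof of Theorem 1.* Apply Proposition 2.2 with $\delta_k=d-k$. ∎

## 3. Proof of Proposition 2.1 for $d\le8$

In these degrees $\kappa+1=d-1$. We put $k=d-1$, and the argument then works for every $d\ge3$.

Let $\alpha$ be a root of $f$, and let $\mathcal O$ be the ring of integers of $K=\mathbb Q(\alpha)$. For $\xi\in K$, write $\xi_1,\dots,\xi_d$ for its images under the embeddings $K\to\mathbb C$.

**Lemma 3.1.** There is an integer $c=c(f)\ne0$ such that for every $p>N$ and $n\in R_k(p)$ we can write
$$c(n-\alpha)=\mu\xi^k,\qquad \mu,\xi\in\mathcal O,\qquad |\xi_i|\asymp p^{1/d}\quad(1\le i\le d).\tag{3.1}$$

*Proof.* The element $\nu=f_d(n-\alpha)\in\mathcal O$ has norm $f_d^{d-1}f(n)$. Since $p$ divides neither $f_d$ nor $[\mathcal O:\mathbb Z[f_d\alpha]]$, the ideal $\mathfrak p=(p,\nu)$ has quotient $\mathbb F_p$. It is therefore the only prime above $p$ that divides $\nu$. Comparing norms gives $\mathfrak p^k\mid\nu$.

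More than $p$ elements of $\mathcal O$ have all their coordinates in $[0,p^{1/d}]$ with respect to a fixed integral basis. Two of them are congruent modulo $\mathfrak p$. Their difference is a non-zero $\xi\in\mathfrak p$ with all $|\xi_i|\ll p^{1/d}$.

The norm of $\xi$ is a non-zero multiple of $p$. So all $|\xi_i|\asymp p^{1/d}$, and $(\xi)=\mathfrak p\mathfrak a$ where the norm of $\mathfrak a$ is at most a fixed integer $C$. Since $\mathfrak a\mid C!$, we may take $c=f_d(C!)^k$. ∎

**Lemma 3.2.** A given $\mu$ occurs in (3.1) for only $O(\log N)$ values of $n$.

*Proof.* Let $\phi_i(t)=(1-\alpha_it)^{1/k}$ be the analytic branch near $t=0$ with $\phi_i(0)=1$. By (2.1) and (3.1),
$$\xi_i=\lambda_i\,n^{1/k}\phi_i(1/n),\qquad\text{where }\lambda_i^k=c/\mu_i.$$
As $p^k\ll n^d$, we have $|\xi_i|\ll n^{1/k}$, and so $|\lambda_i|\ll1$. For a given $\mu$ there are at most $k^d$ possible vectors $(\lambda_i)$.

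Take two solutions $(n,\xi)$ and $(n',\xi')$ with $n<n'$, the same $\mu$, and the same vector $(\lambda_i)$. Since $\phi_i(t)\phi_j(t')-\phi_j(t)\phi_i(t')=O(|t-t'|)$ and $k\ge2$, we have for all $i,j$
$$|\xi_i\xi_j'-\xi_j\xi_i'|\ll(nn')^{1/k}\Big(\frac1n-\frac1{n'}\Big)\le\frac{n'-n}{n}.\tag{3.2}$$

The algebraic integer $\xi_1\xi_2'-\xi_2\xi_1'$ is non-zero. Otherwise, taking $k$-th powers would give $(n-\alpha_1)(n'-\alpha_2)=(n-\alpha_2)(n'-\alpha_1)$, that is, $(n-n')(\alpha_1-\alpha_2)=0$. So one of its conjugates has absolute value at least $1$.

Every conjugate is bounded by (3.2). Hence $n'\ge(1+\eta)n$ for some $\eta=\eta(f)>0$, and each vector $(\lambda_i)$ accounts for $O(\log N)$ values of $n$. ∎

*Proof of Proposition 2.1 for $d\le8$.* Put $P=N(\log N)^{2/3}$. The primes $N<p\le P$ account for at most $d\,\pi(P)\ll N(\log N)^{-1/3}$ values of $n$.

If $p>P$, then (3.1) gives $|\mu_i|\ll N/P^{k/d}$ for all $i$. The number of such $\mu\in\mathcal O$ is
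$$\ll N^d/P^{d-1}\le N(\log N)^{-4/3}.$$
By Lemma 3.2, these primes also account for $O(N(\log N)^{-1/3})$ values of $n$. ∎

## 4. Proof of Proposition 2.1 for $d\ge9$

Put $k=\kappa+1$ and $j=d-k$, so that $0<j<d/4$. Fix $w$ with
$$\max\big(\sqrt{j/d},\ 4/9\big)<w<1/2.$$
If $R_k(p)$ is non-empty, then $p\ll N^{d/k}\le N^{4/3}$. By dyadic subdivision it is enough to show, uniformly for $N\le P\ll N^{4/3}$, that
$$\mathcal X=\{(n,p):\ P<p\le2P,\ n\in R_k(p)\}\subset\mathbb Z^2$$
has $O(N^{1-\eta})$ elements, for some fixed $\eta>0$.

For squarefree $Q\in[N^w,N]$, a *cell modulo $Q$* is a non-empty intersection of $\mathcal X$ with a residue class of $\mathbb Z^2$ modulo $Q$. We will show that every cell lies on a curve, and that a curve which is smooth modulo $Q$ at a cell contains $O(1)$ of its points. All implied constants are independent of $P$, $Q$ and the cell.

Both statements come from the following standard lemma. Let $\sigma_r(J)$ be the smallest possible sum of the degrees of $J$ distinct monomials in $r$ variables. Thus
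$$\sigma_1(J)=\tfrac12J(J-1),\qquad \sigma_2(J)\sim\tfrac13(2J)^{3/2}.$$

**Lemma 4.1.** Let $F_1,\dots,F_J$ be integer-valued functions on a finite set $X$, with $|F_i|\le B_i$ and $B_i\ge1$. Let $Q$ be squarefree. Suppose that for each $q\mid Q$ there is a map $\tau:X\to(q\mathbb Z_q)^r$ such that every $F_i$ is a power series in $\tau$ with coefficients in $\mathbb Z_q$. If
$$J!\,B_1\cdots B_J<Q^{\sigma_r(J)},$$
then $\sum c_iF_i=0$ on $X$ for some integers $c_i$, not all zero, with $|c_i|\le J!\,B_1\cdots B_J$.

*Proof.* Consider a $J\times J$ minor of the matrix $(F_i(u))_{u\in X,\,i\le J}$. Fix $q\mid Q$, truncate the power series in degree $\sigma_r(J)$, and expand the minor by multilinearity in its columns. Modulo $q^{\sigma_r(J)}$, it becomes a $\mathbb Z_q$-linear combination of determinants whose columns are monomials in $\tau$. Those with a repeated monomial vanish, and the others are divisible by $q^{\sigma_r(J)}$.

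The minor is therefore divisible by $Q^{\sigma_r(J)}$. It is smaller than this in absolute value, so it is zero. Hence the matrix has rank less than $J$, and Cramer's rule gives the required relation. ∎

**Lemma 4.2.** Every cell lies in the zero set of a non-zero polynomial in $\mathbb Z[x,y]$ with degree $O(1)$ and coefficients of size $N^{O(1)}$.

*Proof.* The function $z=f(x)/y^k$ takes non-zero integer values of size $O(N^d/P^k)$ on $\mathcal X$. For a positive integer $t$, consider the functions
$$x^ay^bz^c,\qquad 0\le a<d,\quad b,c\ge0,\quad b+jc<jt.$$
They are linearly independent as Laurent polynomials, because their leading monomials $x^{a+dc}y^{b-kc}$ are distinct.

Let $(x_0,y_0)$ be a point of the cell and let $q\mid Q$. Since $y_0$ is a prime exceeding $Q$, it is a unit in $\mathbb Z_q$. So our functions are power series over $\mathbb Z_q$ in $\tau=(x-x_0,y-y_0)$.

Let $J$ be the number of functions, and let $A,B,C$ be the sums of their exponents $a,b,c$. As $t\to\infty$,
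$$J\sim\tfrac12djt^2,\qquad A=O(t^2),\qquad B\sim jC\sim\tfrac16dj^2t^3.$$
Hence $(A+B+jC)/\sigma_2(J)\to\sqrt{j/d}<w$. Since also $j<k$, we can fix $t$ so that $A+B+jC<w\sigma_2(J)$ and $B\le kC$. As $P\ge N$, the product of the bounds for our functions is then
$$\ll N^AP^B(N^d/P^k)^C=N^{A+B+jC}(P/N)^{B-kC}=o\big(Q^{\sigma_2(J)}\big).$$
Apply Lemma 4.1 with $r=2$, and multiply the resulting relation by $y^{kt}$. ∎

**Lemma 4.3.** Let $G\in\mathbb Z[x,y]$, and let $X$ be the set of zeros of $G$ in a cell modulo $Q$. Suppose that, at some point of $X$, one of the two partial derivatives of $G$ is coprime to $Q$. Then $|X|=O(1)$, uniformly in $G$.

*Proof.* Call the point $(x_0,y_0)$, and let $q\mid Q$. By the implicit function form of Hensel's lemma, one of $x-x_0$ and $y-y_0$ is given on $X$ by a power series over $\mathbb Z_q$ in the other.

Apply Lemma 4.1 with $r=1$ to the $21$ monomials in $x,y$ of degree at most $5$. Their degrees sum to $70$, while $\sigma_1(21)=210$. Since $w>4/9$,
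$$(2P)^{70}\ll N^{280/3}=o(Q^{210}).$$
So $X$ lies in the zero set of a non-zero $H\in\mathbb Z[x,y]$ with degree at most $5$ and coefficients of size $N^{O(1)}$. After dividing by a power of $y$, we may assume that $h(x)=H(x,0)$ is not the zero polynomial.

As $f$ is irreducible and $\deg h<d$, the resultant of $f$ and $h$ is a non-zero integer of size $N^{O(1)}$. It therefore has $O(1)$ prime factors exceeding $N$. For $(n,p)\in X$, the prime $p$ divides both $f(n)$ and $h(n)$, so it is one of these factors. Each such $p$ allows at most $d$ values of $n$. ∎

*Proof of Proposition 2.1 for $d\ge9$.* Fix a positive integer $m$ with $2w(1+1/m)<1$, and put $Y=N^{w/m}$. For a constant $I$ to be chosen shortly, take distinct primes $q_1,\dots,q_{I+m-1}\in[Y,2Y]$ and set
$$Q_i=q_iq_{i+1}\cdots q_{i+m-1}\in[N^w,N]\qquad(1\le i\le I).$$
To each cell modulo each $Q_i$, attach one polynomial given by Lemma 4.2.

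For $u\in\mathcal X$, take the polynomial attached to the cell of $u$ modulo $Q_i$. Choose an irreducible factor $G_{i,u}\in\mathbb Z[x,y]$ of it that vanishes at $u$. Given $i$ and the class of $u$ modulo $Q_i$, there are $O(1)$ possibilities for $G_{i,u}$.

By (F3), the partial derivatives of $G_{i,u}$ are at most $N^c$ in absolute value on $\mathcal X$, with $c$ independent of $I$. A non-zero integer of this size is divisible by at most $cm/w$ of our primes, and each prime occurs in at most $m$ of the $Q_i$. We fix $I>cm^2/w$. Then every such integer is coprime to at least one $Q_i$.

Write $G=G_{1,u}$. Let $G'=\partial G/\partial x$ if this is not the zero polynomial, and $G'=\partial G/\partial y$ otherwise. Each $u\in\mathcal X$ falls into one of three cases.

**Case 1: $G_{i,u}\ne\pm G_{i+1,u}$ for some $i$.** Then $u$ is a common zero of two coprime polynomials of bounded degree. Up to $O(1)$ choices, both are determined by $i$ and the class of $u$ modulo $q_i\cdots q_{i+m}$. By (F2) there are $O(Y^{2m+2})$ such points.

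**Case 2: $G_{i,u}=\pm G$ for all $i$, and $G'(u)=0$.** The polynomials $G$ and $G'$ are coprime. Up to $O(1)$ choices, they are determined by the class of $u$ modulo $Q_1$. By (F2) there are $O(Y^{2m})$ such points.

**Case 3: $G_{i,u}=\pm G$ for all $i$, and $G'(u)\ne0$.** Choose $i$ such that $Q_i$ is coprime to $G'(u)$. Given $i$ and the class of $u$ modulo $Q_i$, there are $O(1)$ possibilities for $G=\pm G_{i,u}$. By Lemma 4.3, each accounts for $O(1)$ points. So there are $O(Y^{2m})$ such points.

Altogether $|\mathcal X|\ll Y^{2m+2}=N^{2w(1+1/m)}$, and the exponent is less than $1$. ∎

This completes the proof of Proposition 2.1, and with it the proof of Theorem 1.

## 5. Proof of Theorem 2

We verify the hypothesis of Proposition 2.2 with $\delta_k=d-\max(k,r)$.

Let $p$ be large, and fix a prime $\mathfrak P$ above $p$ in the splitting field of $f$. The factors in
$$f_d^{d-1}f(n)=\prod_{\alpha\in S}f_d(n-\alpha)$$
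are algebraic integers whose pairwise differences are fixed and non-zero. So $\mathfrak P$ divides at most one of them. Each $n\in R_1(p)$ thus determines a root $\alpha_n\in S$ such that
$$\mathfrak P^k\mid f_d(n-\alpha_n)\quad\text{whenever }n\in R_k(p).\tag{5.1}$$
The map $n\mapsto\alpha_n$ is injective, because the elements of $R_1(p)$ are distinct modulo $p$.

**Lemma 5.1.** If $p$ is large, the set $\{\alpha_n:n\in R_1(p)\}$ has no potent subset.

*Proof.* Fix in advance one relation, as in Definition 1.2, for each potent subset of $S$. Suppose that one of them reads $\sum_{n\in T}a_n\alpha_n=v$ with $T\subset R_1(p)$. By (5.1), $p$ divides $\sum_{n\in T}a_nn-v$. This integer is $O(N)$, and it is positive by (2.1). Hence $p\ll N$, a contradiction. ∎

*Proof of Theorem 2.* By Lemma 5.1, the injection $n\mapsto\alpha_n$ misses a root in each of the $r$ potent sets. So $|R_k(p)|\le|R_1(p)|\le d-r$. Together with Corollary 2.4, this gives $|R_k(p)|\le d-\max(k,r)$. Both parts now follow from Proposition 2.2. ∎

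## 6. Proof of Theorem 3

Here the bounds on $|R_k(p)|$ come from applying Lemma 2.3 to $h$ and to $g$.

**Lemma 6.1.** In the setting of Theorem 3, let $p$ be large. Then $|R_k(p)|\le d-kr$ for $1\le k<s$, and $|R_k(p)|\le r-\lfloor k/s\rfloor$ for $s\le k<d$.

*Proof.* Replacing $g(x),h(x)$ by $g(-x),-h(x)$ if necessary, assume that $h$ has positive leading coefficient. Since $g$ is squarefree, Hensel's lemma shows that it has at most $r$ roots modulo $p^k$, and that they are distinct modulo $p$. For $n\in R_k(p)$, the value $h(n)$ reduces to one of these roots.

**Case $k<s$.** If $s-k+1$ elements of $R_k(p)$ gave the same root, then (2.1) and Lemma 2.3 for $h$ would give $p^k\ll N^k$. So $|R_k(p)|\le r(s-k)=d-kr$.

**Case $k\ge s$.** Put $j=\lfloor k/s\rfloor$, so that $1\le j<r$. By (2.1), the values $h(n)$ for $n\in R_k(p)$ are distinct and exceed $M(g)$. They are $O(N^s)$, hence less than $p^k$. They are therefore distinct roots of $g$ modulo $p^k$, and so are distinct modulo $p$. If there were $r-j+1$ of them, Lemma 2.3 for $g$ would give $p^k\ll N^{sj}\le N^k$. ∎

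*Proof of Theorem 3.* Since $k/s=kr/d$, Lemma 6.1 allows us to take $\delta_k=\max(d-kr,\ r-\lfloor kr/d\rfloor)$ in Proposition 2.2. ∎

## 7. Proof of Theorem 4

We keep the notation of Section 5, and construct a small non-zero multiple of $\mathfrak P^k$.

**Lemma 7.1.** In the setting of Theorem 4, if $p$ is large and $1\le k\le\kappa$, then $|R_k(p)|<e/k$.

*Proof.* Suppose that $t=|R_k(p)|\ge e/k$, and put $B=\lceil N^{1/t}\rceil$. Consider the sums $\sum_{n\in R_k(p)}b_nn$ with integers $0\le b_n\le B$. There are $(B+1)^t>N$ choices of $(b_n)$, and all the sums lie in $[0,tBN]$. So two choices give sums differing by at most $tB$. Subtracting them, we find integers $a_n$, not all zero, with $|a_n|\le B$ and $|\sum a_nn|\le tB$. Put
$$\gamma=f_d\sum_{n\in R_k(p)}a_n(n-\alpha_n).$$
This algebraic integer is divisible by $\mathfrak P^k$, by (5.1), and all its conjugates are $O(N^{1/t})$.

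We claim that $\gamma\ne0$. By hypothesis, the space
$$\Big\{(c_\alpha)\in\mathbb Q^S:\ \sum c_\alpha\alpha\in\mathbb Q\Big\}$$
has dimension $r$. The relations of the $r$ potent sets have disjoint supports, so they form a basis of it. Hence the support of every non-zero vector in this space contains a potent set. By Lemma 5.1, $\sum a_n\alpha_n\notin\mathbb Q$, which proves the claim.

Taking the norm of $\gamma$ from the splitting field, which has degree $e$, gives $p^k\ll N^{e/t}\le N^k$. This is a contradiction. ∎

*Proof of Theorem 4.* By Corollary 2.4 and Lemma 7.1, Proposition 2.2 applies with $\delta_k=\min(d-k,\ \lceil e/k\rceil-1)$. ∎
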